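# A Short Proof of the Gap Between Separating Words and Separating Their Reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{sep}(w,x)$ be the least number of states of a deterministic finite automaton (DFA) that accepts $w$ and rejects $x$, and let $w^R$ be the reversal of $w$. Ebrahimnejad proved that $|\operatorname{sep}(w,x)-\operatorname{sep}(w^R,x^R)|$ is unbounded over a binary alphabet. We give a short proof. For all positive integers $n$ and $d$ we construct binary strings with $\operatorname{sep}(w,x)>dn$ and $\operatorname{sep}(w^R,x^R)\le n+2^d+4$. The case $d=2$ already contains Ebrahimnejad's quantitative theorem. The lower bound uses only the pigeonhole principle and the fact that the $N!$-th power of a map on $N$ points is idempotent.

## 1. Introduction

The *separating words problem* goes back to a 1986 paper of Goralčík and Koubek [1]. It asks how large $\operatorname{sep}(w,x)$ can be for distinct strings of length at most $n$. They obtained the bound $o(n)$, which was improved to $O(n^{2/5}(\log n)^{3/5})$ by Robson [2] and to $O(n^{1/3}\log^7 n)$ by Chase [3]. In their survey, Demaine, Eisenstat, Shallit, and Wilson [4] asked whether
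$$|\operatorname{sep}(w,x)-\operatorname{sep}(w^R,x^R)|$$
is unbounded. Ebrahimnejad [5] showed that it is. The main theorem of [5] gives, for all positive integers $k$ and $n$, distinct binary strings with
$$\operatorname{sep}(w,x)\ge\min(2n+2,\,2^{k/2}),\qquad \operatorname{sep}(w^R,x^R)\le n+10k+10. \tag{1}$$
Recently Nicol [6, Section 5] gave a shorter argument with a larger gap: more than $N$ states in one direction and $O(\log N)$ in the other.

Both proofs rely on a string $z$ that each small DFA confuses with some member of a certain family, although one small DFA reading backwards tells $z$ from the whole family. We keep this plan, and also Nicol's way of forming the family by spoiling one block of $z$. In the earlier proofs, the confusion is guaranteed only from two states at a time. The string $z$ is found by diagonalizing over all small DFAs, and further passes over these DFAs produce $w$ and $x$. Ebrahimnejad uses two more iterative constructions for this. Nicol builds a string with the smallest possible image, and then shows, one pair of states at a time, that a string containing $z$ permutes that image.

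Our proof obtains the confusion from *all states at once*, by counting images. Among $2^N$ strings that act idempotently on an $N$-state DFA, some two, $e$ and $e'$, have the same image, and then $ee'$ acts exactly as $e$ does. A DFA reading $ee'$ backwards meets $e'$ first, and about $n+2^d$ states give room for $2^{dn}$ different first moves. As a result, $z$ can be written down in advance (subsection 2.4), and $w$ and $x$ come from a one-line recursion (subsection 2.2). No diagonalization over automata, minimal image, or argument about pairs of states is needed. Subsection 2.5 derives (1) in a stronger form. It also recovers Nicol's result that the ratio is unbounded, though not his exponential gap.

## 2. Results

### 2.1. Preliminaries

All strings are over $\{0,1\}$, and all DFAs are complete. We fix a positive integer $N$ and put $L=N!$.

**Definition 1.** A DFA is *small* if it has at most $N$ states. For a DFA $A$, we write $y\equiv_A y'$ if the strings $y$ and $y'$ induce the same map on the states of $A$. The *image* of $y$ in $A$ is the image of this map.

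The relation $\equiv_A$ is preserved by concatenation. If two distinct strings satisfy $w\equiv_A x$ for every small $A$, then $\operatorname{sep}(w,x)>N$. On the other hand, if two strings lead from some state of a DFA to different states, then that DFA separates them after a suitable choice of start and accept states.

The following standard observation is the only property of small DFAs that we need, apart from their size.

**Proposition 2.** *In a small DFA $A$, the string $y^L$ fixes every state in its image, for every string $y$. Equivalently, $y^Ly^L\equiv_A y^L$.*

*Proof.* Since $L\ge N$, every state in the image of $y^L$ lies on a cycle of the map induced by $y$. This cycle has length at most $N$, so its length divides $L$. ∎

### 2.2. Combining Several Replacements

Suppose that each small DFA confuses $z$ with one of $y_1,\dots,y_m$, but which one depends on the DFA. The next lemma produces a single pair of strings that all of them confuse. It is a close relative of the known join irreducibility of the two-element semilattice (see [7]). Its proof imitates the use of iterated commutators to build laws for finite groups.

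**Lemma 3.** *Let $z,y_1,\dots,y_m$ be strings, where $m\ge1$. There exist*

- *a product $w$ of factors from $\{y_1,\dots,y_m\}$, and*
- *a product $x$ of factors from $\{z,y_1,\dots,y_m\}$, with at least one factor $z$,*

*such that $w\equiv_A x$ for every small DFA $A$ in which $z\equiv_A y_r$ for some $r$.*

*Proof.* We use induction on $m$. For $m=1$, take $w=y_1$ and $x=z$. For $m>1$, let $a$ and $b$ be the products $w$ and $x$ obtained for $z,y_1,\dots,y_{m-1}$. Form $c$ from the product $b$ by replacing each factor $z$ with $y_m$, and put
$$w=a^Lc^L,\qquad x=a^Lb^Lc^L .$$
These products have the required form. Let $A$ be small, with $z\equiv_A y_r$. If $r<m$, then $b\equiv_A a$ by induction. If $r=m$, then $b\equiv_A c$. In both cases $b^L$ acts as one of its two neighbours in $x$, so Proposition 2 allows us to delete it. ∎

### 2.3. Mapping Transformations to $\{0,1\}^*$

To design the DFA that reads backwards, we would like to use arbitrary maps on its states as if they were letters. Over a binary alphabet this costs one extra state. The proof uses the three classical generators of the full transformation monoid (see [8]).

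**Lemma 4.** *Let $P$ be a finite set with $|P|\ge3$. There is a DFA $B$ with state set $P\cup\{*\}$ such that, for every map $\varphi\colon P\to P$, some string leads each $p\in P$ to $\varphi(p)$.*

*Proof.* Write $P=\{1,\dots,h\}$. The letter $0$ acts on $P$ as the cycle $1\to2\to\cdots\to h\to1$ and sends $*$ to $2$. The letter $1$ acts as the cycle $1\to2\to *\to1$ and fixes the other states.

On $P$, the string $10^h$ exchanges $1$ and $2$, and the string $110^h$ sends both of them to $1$. Each fixes the rest of $P$. Thus $0$ and $10^h$ generate all permutations of $P$. Conjugating $110^h$ by permutations, we can move any point onto any other while fixing the rest. To obtain $\varphi$, use such moves to collapse each fibre of $\varphi$ to one of its points, and then apply a permutation. ∎

**Definition 5.** For each map $\varphi\colon P\to P$, fix a string $\langle\varphi\rangle$ whose *reversal* induces $\varphi$ on $P$ in $B$.

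When $B$ starts in $P$ and reads $\langle\varphi_1\rangle\cdots\langle\varphi_j\rangle$ backwards, it applies $\varphi_j$ first and $\varphi_1$ last.

### 2.4. The Strings $z$ and $y_r$

We now construct the strings to which Lemma 3 will be applied.

**Lemma 6.** *Let $n,d\ge1$ and $N=dn$. There are strings $z,y_1,\dots,y_m$, and a DFA $B$ with $n+2^d+4$ states, including two distinct states $s$ and $\bot$, such that:*

*(a) in every small DFA $A$, we have $z\equiv_A y_r$ for some $r$;*

*(b) in $B$, the string $z^R$ leads from $s$ to $\bot$, each $y_r^R$ fixes $s$, and all these reversed strings fix $\bot$.*

*Proof.* Let $P$ be the disjoint union of a set $I$ of size $n$, a set $C$ of size $2^d$, and $\{s,t,\bot\}$. Let $B$ be given by Lemma 4. We use two kinds of strings.

- For each of the $2^N$ functions $u\colon I\to C$, extend $u$ to $P$ by fixing every point outside $I$, and put $e_u=\langle u\rangle^L$. Since $u\circ u=u$, reading $e_u$ backwards in $B$ applies $u$.
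- For $p,q\in P$ with $p\ne\bot$, put $[q\leftarrow p]=\langle\varphi\rangle$, where $\varphi$ sends $p$ to $q$, fixes $\bot$, and sends every other point to $s$.

Number the ordered pairs $(u,v)$ of distinct functions $I\to C$ from $1$ to $m$. For the $r$-th pair, choose $i\in I$ with $u(i)\ne v(i)$, and define the blocks
$$g_r=[t\leftarrow u(i)]\;e_u\;[i\leftarrow t],\qquad b_r=[t\leftarrow u(i)]\;e_u\,e_v\;[i\leftarrow t].$$
Put
$$z=[\bot\leftarrow t]\;g_1g_2\cdots g_m\;[t\leftarrow s],$$
and let $y_r$ be the same product with $b_r$ in place of $g_r$.

(a) A small DFA $A$ has at most $2^N-1$ nonempty sets of states. Hence $e_u$ and $e_v$ have the same image in $A$ for some $u\ne v$. By Proposition 2, $e_v$ fixes this image pointwise, so $e_ue_v\equiv_A e_u$. If $(u,v)$ is the $r$-th pair, then $b_r\equiv_A g_r$, and therefore $y_r\equiv_A z$.

(b) We read all strings backwards in $B$. Every factor fixes $\bot$, and every block fixes $s$. From $t$, the blocks act as follows:
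$$g_r\colon\ t\mapsto i\mapsto u(i)\mapsto t,\qquad\qquad b_r\colon\ t\mapsto i\mapsto v(i)\mapsto v(i)\mapsto s .$$
So $z$ moves $s$ to $t$, stays at $t$ after each block, and ends in $\bot$. The string $y_r$ also moves $s$ to $t$, but it returns to $s$ at the block $b_r$, and its remaining factors fix $s$. ∎

### 2.5. The Main Result

It remains to put Lemmas 3 and 6 together.

**Theorem 7.** *For all positive integers $n$ and $d$, there exist distinct strings $w,x\in\{0,1\}^*$ such that*
$$\operatorname{sep}(w,x)>dn\qquad\text{and}\qquad\operatorname{sep}(w^R,x^R)\le n+2^d+4 .$$

*Proof.* Take $N=dn$, and apply Lemma 3 to the strings of Lemma 6. The product $w$ has only factors $y_r$, whereas $x$ also has a factor $z$. By part (b) of Lemma 6, $w^R$ leads from $s$ to $s$ in $B$, and $x^R$ leads from $s$ to $\bot$. Hence $w\neq x$ and $\operatorname{sep}(w^R,x^R)\le n+2^d+4$. By part (a) and Lemma 3, $w\equiv_A x$ for every small DFA $A$. Hence $\operatorname{sep}(w,x)>dn$. ∎

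**Theorem 8.** *For all positive integers $k$ and $n$, there are distinct binary strings satisfying (1). Over every alphabet with at least two letters, both the difference $|\operatorname{sep}(w,x)-\operatorname{sep}(w^R,x^R)|$ and the ratio $\operatorname{sep}(w,x)/\operatorname{sep}(w^R,x^R)$ are unbounded.*

*Proof.* Theorem 7, with $d=2$ and with $n+1$ in place of $n$, gives
$$\operatorname{sep}(w,x)\ge 2n+3,\qquad \operatorname{sep}(w^R,x^R)\le n+9 .$$
This implies (1) for every $k$, and the difference is at least $n-6$. Taking $n=2^d$ in Theorem 7 instead gives a ratio greater than $d2^d/(2^{d+1}+4)\ge d/4$. Finally, adding letters to the alphabet does not change $\operatorname{sep}$ on binary strings. ∎

## 3. Conclusion

The gap between separating two words and separating their reversals follows from a count of images and two applications of idempotence. The argument also removes the parameter $k$ from (1). It does not reach the exponential gap of [6]: a DFA with $h$ states has at most $h^h$ maps on its states, so a comparison with $2^N$ images cannot go beyond $N=O(h\log h)$. We do not know whether an exponential gap has an equally direct proof.
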